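\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}{Definition}

\newcommand{\ih}{\textsc{Item-Halving}}
\newcommand{\stuck}{\textsc{Strong-Tucker}}
\newcommand{\NOT}{\mathsf{NOT}}
\newcommand{\MAJ}{\mathsf{MAJ}}
\newcommand{\TEST}{\mathsf{TEST}}
\newcommand{\SIGN}{\mathsf{SIGN}}
\newcommand{\SEL}{\mathsf{SELECT}}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\eps}{\varepsilon}

\title{The Complexity of Halving a Set of Items}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We show that consensus halving of an unordered set of items is PPA-complete for symmetric-threshold utilities. This answers a question of Goldberg, Hollender, Igarashi, Manurangsi and Suksompong, who proved PPAD-hardness. The result holds for every constant error below $1/7$, when each of the $n$ agents values at most four items, and even when $n+n^{1-\delta}$ items may be cut. Error $1/2$ can be achieved in polynomial time. We also prove a dichotomy for agents who value each item either linearly or through one fixed piecewise-polynomial function $f$: the problem is polynomial-time solvable if $f(x)-f(1-x)$ is linear, and is PPA-complete otherwise. The reduction evaluates a Tucker labelling with gates that cannot tell the two halves apart, and without knowing in advance which item is left uncut.
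\end{abstract}

\paragraph{Keywords:} Computational complexity; PPA; consensus halving; fair division

\section{Introduction}\label{sec:intro}

The class TFNP \cite{MP91} consists of the search problems in which solutions always exist and can be checked efficiently. Papadimitriou \cite{Pap} organised many such problems by the argument that guarantees a solution. His class PPAD captures Brouwer's fixed point theorem and Nash equilibrium \cite{DGP,CDT}. The class $\mathrm{PPA}\supseteq\mathrm{PPAD}$ captures Tucker's lemma and the Borsuk--Ulam theorem \cite{ABB}. It consists of the problems that reduce to the following one.

\begin{definition}[\textsc{Leaf}]
A circuit lists the neighbours of each vertex in an undirected graph on $\{0,1\}^n$ of maximum degree two. Given that $0^n$ has exactly one neighbour, find a second vertex with exactly one neighbour.
\end{definition}

PPA-hardness says more than PPAD-hardness. An oracle separates the two classes \cite{BCEIP}, and factoring has a randomised reduction to every PPA-hard problem \cite{J16}. The first PPA-complete problem with no circuit in its input was consensus halving \cite{FG18}. There one must cut an interval in at most $n$ places and sort the pieces into two parts which each of $n$ agents considers equal in value \cite{HR65,SS03}. This paper concerns the version in which the resource has no linear order.

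\begin{definition}[Consensus halving of a set of items \cite{GHIMS}]\label{def:intro}
There are $m$ divisible items and $n$ agents with monotone utilities $u_i:[0,1]^m\to\mathbb R$. A vector $x\in[0,1]^m$ puts a fraction $x_j$ of item $j$ in the first part and the rest in the second. Item $j$ is \emph{cut} if $0<x_j<1$. The task is to find $x$ that cuts at most $n$ items and has $u_i(x)=u_i(\mathbf 1-x)$ for every $i$.
\end{definition}

Goldberg, Hollender, Igarashi, Manurangsi and Suksompong \cite{GHIMS} showed that this problem is solvable in polynomial time when the utilities are additive. They then considered \emph{symmetric-threshold} utilities. These are additive across items, but a small enough fraction of an item is worth nothing and a large enough fraction is worth as much as the whole. For this class they proved that finding an approximate solution is PPAD-hard, and they noted that it belongs to PPA. They asked whether the problem is PPA-complete, and left open the possibility that it is PPAD-complete instead. To our knowledge the classification has not been improved since.

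The obstacle, as pointed out in \cite{GHIMS}, is that the PPA-hardness proofs for consensus halving depend on the order of the interval. On an interval, changing from one part to the other costs a cut, and those proofs encode their data in the positions of such changes. With a set of items, each uncut item may go to either part at no cost. This difference matters: additive instances are PPA-complete on an interval and easy on a set.

We answer the question by proving PPA-completeness, already for a constant error. Thus the problem is not in PPAD unless $\mathrm{PPA}=\mathrm{PPAD}$. We also show that thresholds play no special role. Among piecewise-polynomial ways of valuing a fraction of an item, every one that makes the halving conditions nonlinear leads to PPA-completeness when mixed with linear valuation.

\medskip\noindent\textbf{Further Related Work:}
On an interval, Filos-Ratsikas and Goldberg \cite{FG19} obtained PPA-completeness for inverse-polynomial error, and deduced it for necklace splitting and discrete ham sandwich. Filos-Ratsikas et al.\ \cite{FHSZ} extended it to very simple valuations and to $n+n^{1-\delta}$ cuts. Deligkas et al.\ \cite{DFHM} reached constant error, and the threshold for PPA-hardness has recently been located at $1/3$ \cite{Thr}. Alon and Graur \cite{AG} give efficient algorithms that use more cuts. For non-additive valuations of an interval, given by circuits, three agents suffice for PPA-completeness \cite{DFH}. Other PPA-complete problems with no circuit in the input include finding fair independent sets in cycles \cite{Haviv} and finding a second Hamiltonian cycle in a graph with odd degrees \cite{Liu}.

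\section{Problems and Results}\label{sec:results}

A \emph{profile} is a continuous nondecreasing function $f:[0,1]\to[0,1]$ with $f(0)=0$ and $f(1)=1$ that is piecewise polynomial, with finitely many pieces and with rational coefficients and breakpoints. The \emph{linear} profile is $f(x)=x$. For rational $c\in[0,1/2)$, the \emph{threshold} profile with \emph{cap} $c$ is
\[
f(x)=\begin{cases}
0 & x\le c,\\
(x-c)/(1-2c) & c\le x\le 1-c,\\
1 & x\ge 1-c.
\end{cases}
\]
Cap $0$ gives the linear profile.

\begin{definition}[$\eps$-\ih]\label{def:ih}
An instance lists, for each agent $i\in[n]$ and item $j\in[m]$, a rational weight $w_{ij}\ge0$ and a profile $f_{ij}$, where $\sum_jw_{ij}=1$. Agent $i$ has utility $u_i(x)=\sum_j w_{ij}f_{ij}(x_j)$. A solution is a rational $x\in[0,1]^m$ that cuts at most $n$ items and satisfies $|u_i(x)-u_i(\mathbf 1-x)|\le\eps$ for all $i$.
\end{definition}

When all profiles are threshold profiles, these are the symmetric-threshold utilities of \cite{GHIMS}, normalised so that the whole set has value $1$.

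\begin{theorem}\label{thm:main}
For every constant $\eps\in(0,1/7)$, $\eps$-\ih\ with symmetric-threshold utilities is PPA-complete. This holds even if each agent values at most four items, and the caps come from a set of four numbers depending only on $\eps$. For every constant $\delta\in(0,1)$, it also holds if $n+n^{1-\delta}$ items may be cut.
\end{theorem}

\begin{theorem}\label{thm:dichotomy}
Fix a profile $f$, and consider instances in which every $f_{ij}$ is either linear or equal to $f$.
\begin{enumerate}
\item If $f(x)-f(1-x)=2x-1$ for all $x$, an exact solution can be found in polynomial time.
\item Otherwise there is a constant $\eps>0$ for which $\eps$-\ih\ is PPA-complete. For every constant $\delta\in(0,1)$, this holds even if $n+n^{1-\delta}$ items may be cut.
\end{enumerate}
\end{theorem}

For example, $f(x)=x^2$ is easy and $f(x)=x^3$ is hard. The theorem also shows that a single positive cap suffices for hardness, however small that cap is.

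\paragraph{Notation:}
From now on we describe item $j$ by its \emph{signed share} $y_j=2x_j-1\in[-1,1]$, so the item is uncut exactly when $|y_j|=1$. The \emph{odd part} of a profile $f$ is
\[
g(y)=f\Bigl(\frac{1+y}2\Bigr)-f\Bigl(\frac{1-y}2\Bigr).
\]
It is odd, nondecreasing and Lipschitz, and $g(1)=1$. The condition for agent $i$ becomes
\begin{equation}\label{eq:agent}
\Bigl|\sum_j w_{ij}\,g_{ij}(y_j)\Bigr|\le\eps .
\end{equation}
Write $\clip(y)=\max\{-1,\min\{1,y\}\}$. The threshold profile with cap $(1-\theta)/2$ has odd part $\clip(y/\theta)$.

\medskip
We deal with the algorithmic statements first. They show in particular that the constant $1/7$ cannot be raised beyond $1/2$ unless all of PPA is solvable in polynomial time.

\begin{proposition}\label{prop:easy}
If every $g_{ij}$ is the identity, an exact solution can be found in polynomial time. For arbitrary profiles, $\frac12$-\ih\ can be solved in polynomial time.
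\end{proposition}

\begin{proof}
The polytope $\{y\in[-1,1]^m:\sum_jw_{ij}y_j=0\text{ for all }i\}$ contains $0$. Compute one of its vertices $y$. At least $m-n$ of the bounds $|y_j|\le1$ are tight there, so $y$ cuts at most $n$ items. This proves the first claim, which is the additive case of \cite{GHIMS}.

For the second, round each $y_j$ to a nearest $\hat y_j\in\{-1,0,1\}$. Uncut items remain uncut. Every odd part fixes $-1$, $0$ and $1$, so
\[
\Bigl|\sum_jw_{ij}g_{ij}(\hat y_j)\Bigr|=\Bigl|\sum_jw_{ij}(\hat y_j-y_j)\Bigr|\le\frac12 . \qedhere
\]
\end{proof}

This proves part 1 of Theorem~\ref{thm:dichotomy}. Membership in PPA is recalled in Appendix~\ref{sec:inppa}, and the rest of the paper proves hardness.

\subsection{Overview of the proof}

\subsubsection{Ideas from earlier work}

As in \cite{GHIMS}, each gate of a circuit is represented by one item and one agent, and the agent's condition forces the item to be cut. We start from a Tucker problem of high dimension and constant width. Such problems were used for consensus halving by Filos-Ratsikas and Goldberg \cite{FG19}, by way of the snake embedding of \cite{CDT}. The version we need is due to Deligkas et al.\ \cite{DFHM}.

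Exchanging the two parts preserves solutions, so neither part can stand for ``true''. Following \cite{FG18,FG19}, we read Boolean values relative to a \emph{reference} sign. Some inputs of a Boolean circuit may be ambiguous, so we run many copies and combine their answers, as in \cite{DGP,FG19,DFHM}. We generate the inputs of these copies with a version of the purification gate of \cite{Pure}.

\subsubsection{Technical innovations}

On an interval, a reference sign can be read from the label of a fixed small piece of the resource. A fixed item cannot play this role, because it may be divided evenly, and then its signed share is $0$. We will have $N+1$ input items, and will know only that \emph{some} input item is uncut.

We therefore build one \emph{module} for each input item, which uses that item as its reference. A module whose reference is close to $0$ may produce arbitrary output. Most modules may be in this state, so their outputs cannot be combined by a vote. Multiplying each output by the absolute value of its reference is not directly possible either: all our gates are odd, and each makes a constant error.

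Instead we pass a tentative answer along a chain of \emph{selectors} (Lemma~\ref{lem:select}). A selector takes the answer of its own module if its reference item is uncut, and keeps the incoming answer if its reference is close to $0$. In between, it is correct whenever those two answers agree. They do agree, away from solutions, because the labelling being evaluated is odd. The selector uses the incoming answer as its own reference, so it needs no global choice of sign.

The argument uses only a few inequalities about the functions through which gates read their inputs. We state it for abstract networks, and derive both theorems in Section~\ref{sec:complete}.

\section{A high-dimensional Tucker problem}\label{sec:tucker}

Let $G=\{-7,-5,-3,-1,1,3,5,7\}$. Two points of $G^N$ are \emph{adjacent} if they differ by at most $2$ in every coordinate. A set of sign vectors is \emph{mixed} if every coordinate takes both values $+1$ and $-1$ on it.

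\begin{definition}[\stuck\ \cite{DFHM}]
An instance is a Boolean circuit for a map $\lambda:G^N\to\{\pm1\}^N$, with $N\ge2$, such that $\lambda(-p)=-\lambda(p)$ whenever some coordinate of $p$ is $\pm7$. A solution is a list of $N$ pairwise adjacent points whose labels form a mixed set.
\end{definition}

\begin{theorem}[Deligkas, Fearnley, Hollender and Melissourgos \cite{DFHM}]\label{thm:tucker}
\stuck\ is PPA-complete.
\end{theorem}

We have only renamed the grid $[8]^N$ of \cite{DFHM}. It is enough to find any number of pairwise adjacent points with mixed labels. Indeed, fix one of them, $p$, and for each $i$ choose one of them, $p^i$, with $\lambda_i(p^i)\ne\lambda_i(p)$. If $\lambda_j(p^i)\neq\lambda_j(p)$ for some $j\ne i$, we can omit $p^j$ from the list $p,p^1,\dots,p^N$. Otherwise we can omit $p$.

Extend $\lambda$ to $G^{N+1}$ by
\[
\Lambda(p_0,p)=\begin{cases}\lambda(p)&p_0>0,\\ -\lambda(-p)&p_0<0.\end{cases}
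\]
The map $\Lambda$ is odd on the whole of $G^{N+1}$.

Given numbers $0<\theta_0<\theta_1<\theta_2<\theta_3=1$, we place the grid value $v=\pm(2c+1)$ at the point $\xi_v=\pm\theta_c$ of $[-1,1]$. For $t\in[-1,1]$ put
\[
I(t)=\begin{cases}\{v\}&\text{if }t=\xi_v,\\ \{v,v+2\}&\text{if }\xi_v<t<\xi_{v+2}.\end{cases}
\]
The \emph{cell} of $\mathbf t=(t_0,\dots,t_N)$ is $K(\mathbf t)=I(t_0)\times\dots\times I(t_N)$. Its points are pairwise adjacent, and $K(-\mathbf t)=-K(\mathbf t)$.

\begin{lemma}\label{lem:cell}
Suppose that $|t_k|=1$ for some $k$. From a list $S\subseteq K(\mathbf t)$ such that $\Lambda(S)$ is mixed, we can compute a solution of \stuck\ in polynomial time.
\end{lemma}

\begin{proof}
Every point of $S$ has $k$-th coordinate $7t_k$. If $k\ge1$, the boundary condition gives $\Lambda(p_0,p)=\lambda(p)$ on $S$. The same holds if $k=0$ and $t_0=1$. In these cases, take the points $p$ with $(p_0,p)\in S$. If $k=0$ and $t_0=-1$, then $\Lambda(p_0,p)=-\lambda(-p)$ on $S$, and we take the points $-p$.
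\end{proof}

\section{Some building-blocks and definitions}\label{sec:blocks}

\subsection{Networks}

\begin{definition}[Reading system]\label{def:reading}
A \emph{reading system} consists of a rational $\eta\in(0,1/7)$, rationals $0<\theta_0<\theta_1<\theta_2<\theta_3=1$ with $\theta_2\le\eta$, and odd nondecreasing functions $\psi_0,\dots,\psi_3:[-1,1]\to[-1,1]$ such that
\[
\psi_c(\theta_c)\ge1-\eta\quad(0\le c\le3),\qquad
\psi_c(\theta_{c-1})\le\eta\quad(1\le c\le3).
\]
\end{definition}

We fix a reading system until Section~\ref{sec:complete}. The example to keep in mind is $\theta_c=\eta^{3-c}$ and $\psi_c(y)=\clip(y/\theta_c)$.

\begin{definition}[Network]\label{def:network}
A \emph{network} is a sequence of variables. The first $N+1$ are the \emph{inputs} $t_0,\dots,t_N$ and the others are \emph{gates}. Each gate $z$ has three \emph{readings}, each of the form $\psi_c(y)$ for an earlier variable $y$; repetitions are allowed. We write $\Sigma_z$ for the sum of these readings. Exactly $N$ gates are designated as \emph{outputs}.

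An assignment of values in $[-1,1]$ to the variables is \emph{balanced} if
\begin{itemize}
\item[(B1)] $|4z+\Sigma_z|\le1-7\eta$ for every gate $z$;
\item[(B2)] $|z|<\theta_2$ for every output $z$;
\item[(B3)] $|t_k|=1$ for some input $t_k$.
\end{itemize}
\end{definition}

For $b\in\{\pm1\}$, we say that a variable $y$ \emph{carries} $b$ if $by\ge\theta_2$. A variable that carries $+1$ or $-1$ is \emph{definite}. Thus (B2) says that no output is definite.

\begin{observation}\label{obs:gate}
Suppose a gate $z$ satisfies (B1). Then $|z|<1$. Moreover, if $b\Sigma_z\ge1-3\eta$ then $z$ carries $-b$.
\end{observation}

\begin{proof}
We have $4|z|\le3+1-7\eta<4$. For the second claim, $-4bz\ge b\Sigma_z-(1-7\eta)\ge4\eta\ge4\theta_2$.
\end{proof}

\subsection{Basic gadgets}

All statements in this subsection concern assignments that satisfy (B1).

Let $\NOT(y)$ be a gate with three readings $\psi_2(y)$. If $y$ carries $b$, then $\NOT(y)$ carries $-b$. Each of the next three gadgets consists of a gate with the listed readings, followed by a $\NOT$ gate. The name of the gadget denotes the latter gate.
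\[
\begin{array}{lll}
\MAJ(y_1,y_2,y_3): & \psi_2(y_1),\ \psi_2(y_2),\ \psi_2(y_3) &\\[2pt]
\SIGN(y): & \psi_0(y),\ \psi_0(y),\ \psi_0(y) &\\[2pt]
\TEST_c(y,s): & \psi_c(y),\ \psi_c(y),\ \psi_2(s) & (c=1,2,3).
\end{array}
\]

\begin{lemma}\label{lem:gadgets}
Let $b\in\{\pm1\}$.
\begin{enumerate}
\item[(a)] If two of $y_1,y_2,y_3$ carry $b$, then $\MAJ(y_1,y_2,y_3)$ carries $b$.
\item[(b)] If $by\ge\theta_0$, then $\SIGN(y)$ carries $b$.
\item[(c)] If $by\ge\theta_c$, then $\TEST_c(y,s)$ carries $b$, whatever the value of $s$.
\item[(d)] If $s$ carries $b$ and $by\ge-\theta_{c-1}$, then $\TEST_c(y,s)$ carries $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiply the sum of the three readings by $b$. In (a) and (c) the result is at least $2(1-\eta)-1$. In (b) it is at least $3(1-\eta)$. In (d) it is at least $-2\eta+(1-\eta)$. Each of these is at least $1-3\eta$, so Observation~\ref{obs:gate} applies.
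\end{proof}

The next gadget makes many copies of a variable, nearly all of them definite. Given variables $r$ and $\bar r$, a \emph{copying tree} with root $y$ is a complete binary tree in which each internal node $u$ has the children $\TEST_2(u,r)$ and $\TEST_2(u,\bar r)$.

\begin{lemma}\label{lem:tree}
If the root of a copying tree carries $b$, then every leaf carries $b$. If $r$ and $\bar r$ carry opposite signs, then at most one leaf is not definite.
\end{lemma}

\begin{proof}
If a node carries $b$, so do both its children, by Lemma~\ref{lem:gadgets}(c). This proves the first claim. For any internal node $u$, choose $b$ with $bu\ge0$. One of $r,\bar r$ carries $b$, so one child of $u$ carries $b$ by Lemma~\ref{lem:gadgets}(d). Hence each level of the tree has at most one node that is not definite.
\end{proof}

Finally, define the selector
\[
\SEL(t,y,z)=\MAJ(u,u',y),\quad\text{where}\quad
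u=\TEST_3(t,z),\quad u'=\NOT\bigl(\TEST_3(t,\NOT(z))\bigr).
\]
Here $t$ will be the reference of a module, $y$ its answer, and $z$ the incoming answer.

\begin{lemma}\label{lem:select}
Suppose that either $y$ carries $b$ or $t$ is not definite. If $|t|=1$, or if $z$ carries $b$, then $\SEL(t,y,z)$ carries $b$.
\end{lemma}

\begin{proof}
Suppose $|t|=1$. By Lemma~\ref{lem:gadgets}(c), $u$ carries $t$ and $u'$ carries $-t$, so one of them carries $b$. Since $t$ is definite, $y$ also carries $b$. Lemma~\ref{lem:gadgets}(a) gives the claim.

Now suppose that $z$ carries $b$. By Lemma~\ref{lem:gadgets}(d), $u$ carries $b$ if $bt\ge-\theta_2$, and $u'$ carries $b$ if $bt\le\theta_2$. If $t$ is not definite, both carry $b$. If $t$ is definite, at least one of them carries $b$, and so does $y$. In either case Lemma~\ref{lem:gadgets}(a) applies.
\end{proof}

\section{Reducing from \stuck\ to a network}\label{sec:reduction}

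\begin{proposition}\label{prop:network}
Given an instance of \stuck, we can construct in polynomial time a network with the following properties. No gate reads the same variable through two different functions $\psi_c$. From any rational balanced assignment, we can compute a solution of the instance in polynomial time.
\end{proposition}

\subsection{Construction of the modules}

Let $M$ be the least power of two greater than $2N+2$. For each $k\in\{0,\dots,N\}$ we construct module $k$ as follows.

\paragraph{Reference.}
Let $\bar r=\NOT(t_k)$ and $r=\NOT(\bar r)$. We will analyse the module only when $t_k$ carries a sign $\rho$. In that case $r$ carries $\rho$ and $\bar r$ carries $-\rho$. Within the module, a variable is \emph{true} if it carries $\rho$ and \emph{false} if it carries $-\rho$. We implement conjunction by $\MAJ(\cdot,\cdot,\bar r)$, disjunction by $\MAJ(\cdot,\cdot,r)$ and negation by $\NOT$. These evaluate any Boolean circuit correctly on definite inputs.

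\paragraph{Comparisons.}
For each $j\in\{0,\dots,N\}$ and $v\in G\setminus\{7\}$, define
\[
d_{j,v}=\begin{cases}
\TEST_c(t_j,\bar r)& v=2c-1,\ \ c\in\{1,2,3\},\\
\SIGN(t_j)& v=-1,\\
\TEST_c(t_j,r)& v=-2c-1,\ \ c\in\{1,2,3\}.
\end{cases}
\]

\paragraph{Samples.}
Attach to each $d_{j,v}$ a copying tree with $M$ leaves, built from $r$ and $\bar r$. For $\ell\in[M]$, \emph{sample} $\ell$ consists of the $\ell$-th leaves of all $7(N+1)$ trees. A sample is \emph{clean} if all its variables are definite. A clean sample represents the point $p\in G^{N+1}$ with
\[
p_j=-7+2\cdot\bigl|\{v:\text{the leaf below $d_{j,v}$ in this sample is true}\}\bigr|.
\]
To each sample attach a Boolean circuit that computes $p$ and then $\Lambda(p)$. Its $i$-th result is true when $\Lambda_i(p)=+1$ and false when $\Lambda_i(p)=-1$.

\paragraph{Vote.}
For each $i\in[N]$, feed the $i$-th results of the $M$ samples into a circuit of conjunctions and disjunctions that tests whether more than $M/2$ of its inputs are true. A sorting network gives such a circuit with $O(M^2)$ gates. Call its result $y_{k,i}$.

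\subsection{Joining the modules}

For each $i\in[N]$ let
\[
z_{0,i}=y_{0,i},\qquad z_{k,i}=\SEL(t_k,\,y_{k,i},\,z_{k-1,i})\quad(1\le k\le N).
\]
The outputs of the network are $z_{N,1},\dots,z_{N,N}$.

The construction takes polynomial time. Only $\TEST_1$ and $\TEST_3$ use two different reading functions. In every use of these, the first argument is an input and the second is a gate. So no gate reads one variable in two different ways.

\subsection{How to compute a solution to \stuck\ from a balanced assignment}

Fix a balanced assignment, with inputs $\mathbf t=(t_0,\dots,t_N)$. If $t_k$ carries $\rho$, let
\[
S_k=\{\rho p:\ p\text{ is represented by a clean sample of module }k\}.
\]

\begin{lemma}\label{lem:module}
Suppose $t_k$ is definite. Then $S_k$ is a nonempty subset of $K(\mathbf t)$. If $\Lambda_i$ has the constant value $b$ on $S_k$, then $y_{k,i}$ carries $b$.
\end{lemma}

\begin{proof}
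Let $t_k$ carry $\rho$. We first check that
\begin{equation}\label{eq:compare}
d_{j,v}\text{ is true if }\rho t_j\ge\xi_{v+2},\qquad d_{j,v}\text{ is false if }\rho t_j\le\xi_v .
\end{equation}
For $v=-1$ this is Lemma~\ref{lem:gadgets}(b). For $v=2c-1$ we have $\xi_v=\theta_{c-1}$ and $\xi_{v+2}=\theta_c$. The first claim is then part (c) of that lemma with sign $\rho$, and the second is part (d) with sign $-\rho$. For $v=-2c-1$ we have $\xi_v=-\theta_c$ and $\xi_{v+2}=-\theta_{c-1}$. The first claim is then part (d) with sign $\rho$, and the second is part (c) with sign $-\rho$.

For each $j$, statement (\ref{eq:compare}) determines every $d_{j,v}$ except the one, if any, with $\xi_v<\rho t_j<\xi_{v+2}$. By Lemma~\ref{lem:tree}, the leaves below a determined comparison all agree with it, and at most one leaf below the remaining comparison is not definite. So at most $N+1<M/2$ samples fail to be clean. The point $p$ represented by a clean sample has $p_j\in I(\rho t_j)$ for every $j$. Hence $\rho p\in K(\mathbf t)$.

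The $i$-th result of a clean sample carries $\rho\Lambda_i(p)$, which equals $\Lambda_i(\rho p)$ because $\Lambda$ is odd. If $\Lambda_i=b$ on $S_k$, it follows that more than $M/2$ inputs of the vote carry $b$. We show that the other inputs do not matter.

If $b=\rho$, evaluate the vote as an ordinary Boolean circuit, setting the inputs that carry $\rho$ to $1$ and all others to $0$. Every node that evaluates to $1$ carries $\rho$. This follows by induction from Lemma~\ref{lem:gadgets}(a): a conjunction with value $1$ has two arguments that carry $\rho$, and a disjunction with value $1$ has one such argument together with $r$. The result is $1$, so $y_{k,i}$ carries $b$.

If $b=-\rho$, set the inputs that carry $-\rho$ to $0$ and all others to $1$. By the dual induction, using $\bar r$, every node that evaluates to $0$ carries $-\rho$. The result is $0$, so again $y_{k,i}$ carries $b$.
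\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:network}]
Let $S$ be the union of the sets $S_k$ over all $k$ for which $t_k$ is definite. It has at most $(N+1)M$ points and can be read from the assignment. By (B3) there is an index $h$ with $|t_h|=1$. By Lemma~\ref{lem:module}, $S$ is a nonempty subset of $K(\mathbf t)$.

Suppose that some $\Lambda_i$ has a constant value $b$ on $S$. By Lemma~\ref{lem:module}, for every $k$ either $y_{k,i}$ carries $b$ or $t_k$ is not definite. Then $z_{h,i}$ carries $b$: this is immediate if $h=0$, and follows from Lemma~\ref{lem:select} otherwise. The same lemma now shows in turn that $z_{h+1,i},\dots,z_{N,i}$ carry $b$. This contradicts (B2).

Thus $\Lambda(S)$ is mixed, and Lemma~\ref{lem:cell} gives a solution.
\end{proof}

\section{Completing the Proofs of Theorems \ref{thm:main} and \ref{thm:dichotomy}}\label{sec:complete}

\subsection{Symmetric-threshold utilities}\label{sec:threshold}

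Given $\eps\in(0,1/7)$, choose a rational $\eta$ with $0<\eta\le1/7-\eps$. Take the reading system $\theta_c=\eta^{3-c}$ and $\psi_c(y)=\clip(y/\theta_c)$. Each $\psi_c$ is the odd part of the threshold profile with cap $(1-\theta_c)/2$, and the cap for $\psi_3$ is $0$.

Take the network of Proposition~\ref{prop:network}. Create one item for each variable, and identify the variable with the signed share of that item. There are two kinds of agent.
\begin{itemize}
\item For each gate $z$, an agent gives weight $4/7$ to item $z$, with cap $0$. For each reading $\psi_c(y)$ of $z$, the agent gives weight $1/7$ to item $y$, with cap $(1-\theta_c)/2$. If an item is read more than once, the caps coincide and we add the weights.
\item For each output $z$, an agent gives weight $1$ to item $z$, with cap $(1-\theta_2)/2$.
\end{itemize}
Each agent values at most four items. If there are $Q$ gates, then there are $n=Q+N$ agents and $Q+N+1=n+1$ items.

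Consider any solution. For a gate agent, (\ref{eq:agent}) says that $|4z+\Sigma_z|\le7\eps\le1-7\eta$, which is (B1). For an output agent it says that $|\clip(z/\theta_2)|\le\eps<1$, which gives (B2). At most $n$ items are cut, so some item is uncut. By Observation~\ref{obs:gate} it is not a gate, which gives (B3).

The assignment is therefore balanced. Proposition~\ref{prop:network} and Theorem~\ref{thm:tucker} prove PPA-hardness with $n$ cuts.

\subsection{An arbitrary profile with nonlinear odd part}\label{sec:general}

Let $f$ be as in part 2 of Theorem~\ref{thm:dichotomy}, so that its odd part $g$ is not the identity. We first build a reading system from $g$, and then implement each reading with a constant number of items. All constants in this subsection depend only on $f$.

\paragraph{An amplifier.}
The function $q(y)=g(y)/y$ extends continuously to $[0,1]$, since $g$ is a polynomial on some interval to the right of $0$ and $g(0)=0$. It is not constant, since $q(1)=1$ and $g$ is not the identity. So we can choose $y^*\in(0,1)$ with $q(y^*)\ne q(0)$, and a rational $\mu$ strictly between these two values. Let $a$ be the least point with $q(a)=\mu$. Then $0<a<1$.

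Let $L$ be a Lipschitz constant for $g$. Choose a nonzero rational $\kappa$ with the sign of $q(0)-\mu$ and with $|\kappa|(L+|\mu|)<1$. Define
\[
H(y)=y+\kappa\bigl(g(y)-\mu y\bigr).
\]
This function is odd and increasing. Since $H(y)-y=\kappa y(q(y)-\mu)$, we have $H(y)>y$ on $(0,a)$ and $H(a)=a$. Hence $H$ maps $[-a,a]$ to itself, and for every $y\in(0,a]$ the iterates $H^j(y)$ converge to $a$.

\paragraph{The reading system.}
Put $\eta=1/10$. Choose rationals $\beta$ and $a'$ with $0<\beta\le a\le a'<a/(1-\eta)$. The functions
\[
\psi^{(j)}(y)=H^j(\beta y)/a'
\]
are continuous, odd and nondecreasing, and map $[-1,1]$ into itself. For each $\theta\in(0,1]$ we have $\psi^{(j)}(\theta)\ge1-\eta$ once $j$ is large enough.

Start with $\theta_3=1$. For $c=3,2,1,0$ in turn, let $\psi_c$ be some $\psi^{(j)}$ with $\psi_c(\theta_c)\ge1-\eta$. If $c\ge1$, then use continuity at $0$ to choose a positive rational $\theta_{c-1}<\min\{\theta_c,\eta\}$ with $\psi_c(\theta_{c-1})\le\eta$. This gives a reading system.

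\paragraph{The instance.}
Consider an equation $\sum_l \gamma_l h_l(y_l)=0$ on distinct items $y_l$, where the $\gamma_l$ are positive rationals and each $h_l$ is $g$ or the identity. An agent with weights proportional to the $\gamma_l$ enforces this equation up to an error of $\eps\sum_l\gamma_l$. We describe agents by such equations.

Take the network of Proposition~\ref{prop:network}, with one item for each variable. For each occurrence of a reading $\psi^{(j)}(y)$, create a separate block of items $\bar s_l,s_l,s'_l$ for $0\le l\le j$, and one agent for each of the following equations:
\begin{align*}
&\bar s_0+\beta y=0,\\
&\bar s_l+(1-\kappa\mu)\,s_{l-1}+|\kappa|\,g(s'_{l-1})=0 &&(1\le l\le j),\\
&s_l+\bar s_l=0 &&(0\le l\le j),\\
&s'_l+\bar s_l=0\ \text{ if }\kappa>0,\qquad s'_l+s_l=0\ \text{ if }\kappa<0 &&(0\le l\le j).
\end{align*}
All coefficients are positive, because $|\kappa\mu|<1$. The block has as many agents as new items.

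If the equations hold exactly, then $|\kappa|g(s'_l)=\kappa g(s_l)$. Hence $s_l=H^l(\beta y)$, and every item of the block equals $\pm H^l(\beta y)$ for its index $l$. These values lie in $[-a,a]$. Each equation determines its first item as a Lipschitz function of earlier items, and the block has constant size. So there is a constant $C$ such that, in any $\eps$-approximate solution, every item of the block is within $C\eps$ of its exact value.

For each gate $z$, add an agent for the equation $4z+(s+s^*+s^{**})/a'=0$, where $s,s^*,s^{**}$ are the final items $s_j$ of its three blocks. For each output $z$, add an agent for the equation $z=0$. There is again exactly one more item than there are agents.

Choose a constant $\eps>0$ so small that
\[
a+C\eps<1,\qquad \Bigl(4+\frac{3+3C}{a'}\Bigr)\eps\le1-7\eta,\qquad \eps<\theta_2 .
\]
In any solution, the first inequality shows that every block item is cut. The second gives (B1), so every gate item is cut. The third gives (B2). Some item is uncut, and it must be an input, which gives (B3). Proposition~\ref{prop:network} again proves PPA-hardness.

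\subsection{Additional cuts}

We use disjoint copies, as in \cite{FHSZ}. Both reductions produce an instance with $n\ge2$ agents and $n+1$ items. Take $R=n^{\lceil1/\delta\rceil}$ disjoint copies of it. The new instance has $n'=Rn$ agents and $n'+R$ items. Since $R^\delta\ge n>n^{1-\delta}$, we have $(n')^{1-\delta}<R$.

A solution that cuts at most $n'+(n')^{1-\delta}$ items therefore leaves some item uncut. Its restriction to the copy containing that item solves the original instance. Together with Appendix~\ref{sec:inppa}, this completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:dichotomy}. \qed

\section{Further work}

We have not determined the complexity of $\eps$-\ih\ for $1/7\le\eps<1/2$. The value $1/7$ comes from our majority gate. If each of its three readings has weight $w$, a vote of two against one is detected only when $w>\eps$. The gate's own item needs weight greater than $3w+\eps$ in order always to be cut. The weights sum to $1$, so $7\eps<1$. A larger constant would need a different gadget.

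It also remains open whether the problem stays hard when $Cn$ items may be cut, for a constant $C>1$ and small $\eps$. Finally, one can ask for a division of the items into $k>2$ parts of equal value. For prime $k$, is this problem complete for PPA-$k$, the modulo-$k$ analogue of PPA, when the utilities are symmetric-threshold?

\appendix
\section{Membership in PPA}\label{sec:inppa}

Membership was observed in \cite{GHIMS}. We recall the argument, which applies to all instances of Definition~\ref{def:ih} with $\eps>0$.

Place item $j$ on the interval $[j-1,j]$. Given $v\in\mathbb R^{n+1}$ with $\|v\|_1=1$, divide $[0,m]$ into consecutive pieces of lengths $m|v_1|,\dots,m|v_{n+1}|$, and give piece $l$ the sign of $v_l$. Let $y_j(v)$ be the signed length that falls in $[j-1,j]$. There are only $n$ division points, so $y(v)$ cuts at most $n$ items. The map
\[
F(v)=\Bigl(\sum_jw_{ij}\,g_{ij}(y_j(v))\Bigr)_{i\in[n]}
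\]
is odd and computable in polynomial time. It has a Lipschitz constant of polynomial bit length. Finding $v$ with $\|F(v)\|_\infty\le\eps$ is therefore an instance of the approximate Borsuk--Ulam problem, which belongs to PPA \cite{Pap,ABB}. For such a $v$, the vector $y(v)$ is a solution. It remains a solution if more cuts are allowed.

\begin{thebibliography}{99}

\bibitem{ABB} J.~Aisenberg, M.~L.~Bonet and S.~Buss. 2-D Tucker is PPA complete. \emph{J. Comput. Syst. Sci.} 108, 2020.

\bibitem{AG} N.~Alon and A.~Graur. Efficient splitting of necklaces. \emph{ICALP}, 2021.

\bibitem{BCEIP} P.~Beame, S.~Cook, J.~Edmonds, R.~Impagliazzo and T.~Pitassi. The relative complexity of NP search problems. \emph{J. Comput. Syst. Sci.} 57, 1998.

\bibitem{CDT} X.~Chen, X.~Deng and S.-H.~Teng. Settling the complexity of computing two-player Nash equilibria. \emph{J. ACM} 56, 2009.

\bibitem{DGP} C.~Daskalakis, P.~W.~Goldberg and C.~H.~Papadimitriou. The complexity of computing a Nash equilibrium. \emph{SIAM J. Comput.} 39, 2009.

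\bibitem{DFHM} A.~Deligkas, J.~Fearnley, A.~Hollender and T.~Melissourgos. Constant inapproximability for PPA. \emph{STOC}, 2022.

\bibitem{Pure} A.~Deligkas, J.~Fearnley, A.~Hollender and T.~Melissourgos. Pure-Circuit: strong inapproximability for PPAD. \emph{FOCS}, 2022.

\bibitem{DFH} A.~Deligkas, A.~Filos-Ratsikas and A.~Hollender. Two's company, three's a crowd: consensus-halving for a constant number of agents. \emph{Artificial Intelligence} 313, 2022.

\bibitem{FG18} A.~Filos-Ratsikas and P.~W.~Goldberg. Consensus halving is PPA-complete. \emph{STOC}, 2018.

\bibitem{FG19} A.~Filos-Ratsikas and P.~W.~Goldberg. The complexity of splitting necklaces and bisecting ham sandwiches. \emph{STOC}, 2019.

\bibitem{FHSZ} A.~Filos-Ratsikas, A.~Hollender, K.~Sotiraki and M.~Zampetakis. Consensus-halving: does it ever get easier? \emph{SIAM J. Comput.} 52, 2023.

\bibitem{GHIMS} P.~W.~Goldberg, A.~Hollender, A.~Igarashi, P.~Manurangsi and W.~Suksompong. Consensus halving for sets of items. \emph{Math. Oper. Res.} 47, 2022.

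\bibitem{Haviv} I.~Haviv. The complexity of finding fair independent sets in cycles. \emph{ITCS}, 2021.

\bibitem{HR65} C.~R.~Hobby and J.~R.~Rice. A moment problem in $L_1$ approximation. \emph{Proc. Amer. Math. Soc.} 16, 1965.

\bibitem{J16} E.~Je\v{r}\'abek. Integer factoring and modular square roots. \emph{J. Comput. Syst. Sci.} 82, 2016.

\bibitem{Liu} Z.~Liu. SMITH is PPA-complete. arXiv:2612.36592.

\bibitem{MP91} N.~Megiddo and C.~H.~Papadimitriou. On total functions, existence theorems and computational complexity. \emph{Theoret. Comput. Sci.} 81, 1991.

\bibitem{Pap} C.~H.~Papadimitriou. On the complexity of the parity argument and other inefficient proofs of existence. \emph{J. Comput. Syst. Sci.} 48, 1994.

\bibitem{SS03} F.~W.~Simmons and F.~E.~Su. Consensus-halving via theorems of Borsuk--Ulam and Tucker. \emph{Math. Social Sci.} 45, 2003.

\bibitem{Thr} \emph{The PPA-hardness threshold for consensus halving}. arXiv:2612.46886.

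\end{thebibliography}

\end{document}
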